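# A short proof of the two-scale Γ-limit for phase separation with moving wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristoferi, Fonseca and Ganedi identified the first-order Γ-limit of a vectorial Modica–Mortola energy in a periodic medium whose wells move, merge and jump. We give a short proof that uses only textbook facts about BV functions. It needs no minimizing geodesics, no bound on their length, and no growth condition near the wells. Their theorem also asserts strong two-scale compactness. We show that this clause is false and replace it by a necessary and sufficient condition.

## 1. Results

### Setting

Let $N,M\ge1$, $Q=(-\frac12,\frac12)^N$, $\tilde Q=[-\frac12,\frac12)^N$ and $\mathcal H=\mathcal H^{N-1}$. Functions on $Q$ are identified with their periodic extensions. Let $\Omega\subset\mathbb R^N$ be bounded and open with $|\partial\Omega|=0$, for instance Lipschitz.

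Finitely many hyperplanes cut $Q$ into open convex polytopes. These polytopes and their integer translates are the *pieces*. Let $S\supset\partial Q$ be the union of their boundaries. A *face* is the relative interior of an $(N-1)$-dimensional intersection $\overline P\cap\overline{P'}$, where $P,P'$ are pieces. The faces cover $S$ up to an $\mathcal H$-null set.

The potential $W:\mathbb R^N\times\mathbb R^M\to[0,\infty)$ and the wells $a,b:\mathbb R^N\to\mathbb R^M$ are periodic in $y\in\mathbb R^N$ and satisfy:

- **(H1)** On each piece $P$, the wells are Lipschitz and $W$ extends continuously to $\overline P\times\mathbb R^M$. For the extensions from $P$ and every $y\in\overline P$, the zeros of $W(y,\cdot)$ are exactly $a(y)$ and $b(y)$, which may coincide.
- **(H2)** For some $c>0$, $W(y,p)\ge|p|^2/c$ whenever $|p|\ge c$.

Let $\delta_n\to0$ and $\eta_n=\varepsilon_n/\delta_n\to0$. For $u\in H^1(\Omega;\mathbb R^M)$ set
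$$G_n(u)=\int_\Omega\Big[\frac{\delta_n}{\varepsilon_n}W\Big(\frac x{\delta_n},u\Big)+\varepsilon_n\delta_n|\nabla u|^2\Big]dx,$$
and let $G_n=+\infty$ otherwise. We also write
$$e_n(v)=\eta_n^{-1}W(y,v)+\eta_n|\nabla v|^2,\qquad F_n(v;U)=\int_Ue_n(v)\,dy.$$
The energy of $u$ in a *cell* $\delta_n(z+Q)$, $z\in\mathbb Z^N$, is $\delta_n^NF_n(u(\delta_nz+\delta_n\cdot);Q)$.

The unfolding of $u$ (see [CDG]) is $T_nu(x,y)=u(\delta_nz+\delta_ny)$ if $x$ lies in a cell $\delta_n(z+Q)\Subset\Omega$. For the remaining $x$, whose measure tends to zero, put $T_nu(x,y)=a(y)$. *Strong two-scale convergence* of $u_n$ to $u$ means $T_nu_n\to u$ in $L^1(\Omega\times Q)$.

### The limit functional

For continuous $V\ge0$, let $d_V(p,q)$ be the infimum of $\int2\sqrt{V(\gamma)}\,|\gamma'|$ over absolutely continuous curves from $p$ to $q$.

A function $v$ has *one-sided limits* $v^\pm(y)$ in a direction $\nu$ if the mean of $|v-v^\pm(y)|$ over the corresponding half of $B_r(y)$ tends to zero with $r$. The jump set $J_v$ consists of the points where such limits exist and differ. On $S$ we count only points of faces, with $\nu$ normal to the face. Let $W_y^\pm$ be the limits of $W$ at $y$ from the two sides, which agree off $S$. Put
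$$d(y,p,q)=\inf_{z\in\mathbb R^M}\big[d_{W_y^-}(p,z)+d_{W_y^+}(z,q)\big].$$

Let $O=\{y\notin S:a(y)\ne b(y)\}$. Let $\mathcal R$ be the set of periodic $v$ with $v(y)\in\{a(y),b(y)\}$ a.e. and $v\in BV_{\rm loc}(O)$. Define
$$F(v)=\int_{J_v\cap\tilde Q}d(y,v^-,v^+)\,d\mathcal H\quad(v\in\mathcal R),\qquad G(u)=\int_\Omega F(u(x,\cdot))\,dx,$$
with $F=+\infty$ outside $\mathcal R$.

**Theorem 1.** *Assume (H1) and (H2), and let $u\in L^1(\Omega\times Q;\mathbb R^M)$.*

*(i) If $T_nu_n\to u$ in $L^1$, then $G(u)\le\liminf G_n(u_n)$. In particular, if the energies are bounded, then $G(u)<\infty$ and $u(x,\cdot)\in\mathcal R$ for a.e. $x$.*

*(ii) There are $u_n\in H^1(\Omega;\mathbb R^M)$ with $T_nu_n\to u$ in $L^1$ and $G_n(u_n)\to G(u)$.*

This is the Γ-convergence statement of the main theorem of [CFG], under weaker hypotheses. That theorem also says that every sequence of bounded energy has a strongly two-scale convergent subsequence. **This clause is false**, and it is the only part we do not prove. The following holds instead.

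**Theorem 2.** *Assume (H1) and (H2).*

*(i) If $a\ne b$ on a set of positive measure, there is a sequence with $\sup G_n(u_n)<\infty$ that has no strongly two-scale convergent subsequence.*

*(ii) Let $\sup G_n(u_n)<\infty$. Then $(T_nu_n)$ is precompact in $L^1(\Omega\times Q)$ if and only if, for every dyadic subcube $D$ of $Q$, the functions $x\mapsto\int_DT_nu_n(x,y)\,dy$ are precompact in $L^1(\Omega)$.*

The appendix proves the zeroth-order limit of [CFG] as well.

### Earlier work and what is new

Fixed wells were treated by Modica [Mo], Fonseca and Tartar [FT] and Baldo [Ba]. Bouchitté [Bo] treated scalar moving wells, and Braides and Zeppieri [BZ] a one-dimensional periodic model. Cristoferi and Gravina [CG] proved the one-scale theorem for vectorial moving wells when $W$ is exactly quadratic near them.

The proof in [CFG] assumes that $W$ is locally Lipschitz on the pieces and comparable to a quadratic near the wells. It bounds the Euclidean length of a family of geodesics and then adapts the proofs of [CG]. It also uses de Gromard's approximation theorem, a specially built countable family of sets, and the biting lemma.

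More recently, Cristoferi, Deutsch and Pignatelli [CDP] proved a one-scale theorem for separated Sobolev wells and curved partitions, which we do not consider. Their lower bound uses a relative continuity hypothesis on $W$. Their upper bound again uses a uniform length bound for geodesics, as does [CD].

Our proof uses none of these results. Two devices replace them.

1. **Flatten the distance function near the wells.** It then varies only on a compact set where $W>0$. There, continuity alone allows us to freeze $y$.
2. **Glue by cutting off to zero.** This costs a bounded amount per unit area. It handles the edges of interfaces and the junctions between microstructures. Finitely many nearly optimal profiles then suffice, so their lengths do not matter.

The other ingredients are classical. They are composition with a geodesic distance [Mo, FT, Ba], densities of the limit measure [FM], Modica's reparametrization [Mo], and truncation where the wells merge (compare [Bo, CG]).

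**On the hypotheses.** We refer to the arXiv text of [CFG]. Its polyhedral partition refines to ours. It states the condition on the zeros of $W$ for a.e. $y$, but its proof uses the uniform version in its remark "Lower bound on the potential". That version gives the condition in (H1).

The a.e. condition alone is insufficient. For $N=M=1$, take $W=|y|(|p|-1)^2+(|p|-1)_+^2$ on $Q$. A jump at $y$ costs $2\sqrt{|y|}$. Functions jumping at $4^{-1},\dots,4^{-2k}$ have bounded $F$ and a limit outside $\mathcal R$. So $G$ is not lower semicontinuous and cannot be a Γ-limit.

## 2. Preliminaries

We use BV compactness, the coarea formula and the following standard facts. *Strict* convergence in $BV(P)$ means $L^1$ convergence together with convergence of the total variations.

**(F1)** Let $\mu$ be a Radon measure and $f\ge0$ a Borel function on a Borel set $J$. If $\limsup_{r\to0}\mu(B_r(y))/(\omega_{N-1}r^{N-1})\ge f(y)$ on $J$, then $\mu(J)\ge\int_Jf\,d\mathcal H$ [AFP, Theorem 2.56].

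**(F2)** For sets of locally finite perimeter, $|D1_E|$ is $\mathcal H$ restricted to the jump set of $1_E$, and $|D1_{E\cap E'}|\le|D1_E|+|D1_{E'}|$ [AFP, §§3.3–3.6].

**(F3)** A function in $BV(P)$, where $P$ is a piece, has a one-sided limit at $\mathcal H$-a.e. point of $\partial P$. This trace is continuous from strict convergence to $L^1(\partial P)$ [AFP, Theorems 3.87 and 3.88].

**(F4)** Every set $E$ of finite perimeter in $P$ is a strict limit of polyhedral sets.

To recall why (F4) holds, take piecewise affine $f_k\to1_E$ strictly, using [AFP, Theorem 3.9] and density in $W^{1,1}(P)$. Choose $\theta_k\to0$ with $\|f_k-1_E\|_1/\theta_k\to0$. By coarea, some set $\{f_k>s_k\}$ with $\theta_k<s_k<1-\theta_k$ has perimeter at most $\|\nabla f_k\|_1/(1-2\theta_k)$ in $P$. These sets converge strictly to $E$.

By comparison with segments, $d(y,p,q)$ is Lipschitz in $(p,q)$ on bounded sets, uniformly in $y$. Also $d(y,p,p)=0$. Off $S$, put $g=|a-b|$ and $\sigma(y)=d(y,a(y),b(y))$. On each piece,
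$$\sigma\le Cg,\qquad\inf_{\{g\ge t\}}\sigma>0\ \text{ for }t>0,\qquad\sigma\text{ is upper semicontinuous}.\tag{1}$$
For the second claim, every curve from $a(y)$ to $b(y)$ crosses the annulus $t/3\le|p-a(y)|\le2t/3$. There $W$ has a uniform positive lower bound by (H1) and compactness. For the third, write the competing curves as $(1-s)a(y)+sb(y)+\gamma_0(s)$ with $\gamma_0(0)=\gamma_0(1)=0$. This exhibits $\sigma$ as an infimum of continuous functions.

A function with values in the wells has the form $v=v_E:=a+1_E(b-a)$. It belongs to $\mathcal R$ exactly when $E$ has locally finite perimeter in $O$. Inside a piece it cannot jump where $g=0$. Hence, by (F2),
$$F(v_E)=\int_{O\cap Q}\sigma\,d|D1_E|+\int_{J_v\cap S\cap\tilde Q}d(y,v^-,v^+)\,d\mathcal H.\tag{2}$$

## 3. The lower bound at one scale

**Lemma 3 (flattened distance).** *Let $P$ be a piece, $y_0\in\overline P$, and let $V=W(y_0,\cdot)$ be the limit from $P$. Given $p\in\mathbb R^M$, $L\ge0$ and $\tau>0$, there are $r>0$ and a Lipschitz function $\psi:\mathbb R^M\to[0,L]$ such that:*

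*(a) $\psi(p)=0$ and $\psi\ge\min\{d_V(p,\cdot),L\}-\tau$;*

*(b) $\psi$ is constant near each zero of $V$;*

*(c) $|\nabla(\psi\circ w)|\le e_n(w)$ a.e. in $P\cap B_r(y_0)$, for every $n$ and every $H^1$ map $w$.*

*Proof.* Write $\operatorname{lip}f(z)=\limsup_{z'\to z}|f(z')-f(z)|/|z'-z|$. The function $\phi=d_V(p,\cdot)$ is locally Lipschitz with $\operatorname{lip}\phi\le2\sqrt V$. By (H2), it tends to infinity at infinity.

Let $K$ be $[0,L]$ with the open $\theta$-neighbourhoods of $\phi(a(y_0))$ and $\phi(b(y_0))$ removed. Set
$$\psi(z)=(1-\theta)\,\big|K\cap[0,\phi(z)]\big|.$$
Then (a) holds for small $\theta>0$. The function $\psi$ is locally constant outside the compact set $Z=\phi^{-1}(K)$, which contains no zero of $V$. This gives (b).

Since $V>0$ on $Z$, continuity gives $W(y,\cdot)\ge(1-\theta)^2V$ on $Z$ for all $y\in P$ near $y_0$. For these $y$ we have $\operatorname{lip}\psi\le2\sqrt{W(y,\cdot)}$ on all of $\mathbb R^M$. Differentiating along a.e. coordinate line gives
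$$|\nabla(\psi\circ w)|\le(\operatorname{lip}\psi)(w)\,|\nabla w|\le2\sqrt{W(y,w)}\,|\nabla w|\le e_n(w).\qquad\square$$

**Proposition 4.**

*(a) If $\sup F_n(v_n;Q)<\infty$, a subsequence of $(v_n)$ converges in $L^1(Q)$ to an element of $\mathcal R$.*

*(b) Let $k\ge2$ be an integer. If $v$ is periodic, $v_n\in H^1(kQ)$ and $v_n\to v$ in $L^1(kQ)$, then*
$$\liminf F_n(v_n;kQ)\ge(k-1)^NF(v).$$

*Proof.* (a) For $y_0\in O\cap Q$, apply Lemma 3 with $p=a(y_0)$, $L=\sigma(y_0)>0$ and $\tau=L/2$. On a small ball about $y_0$, the function $\psi\circ a$ vanishes, $\psi\circ b$ is a positive constant, and $\psi\circ v_n$ is bounded in $W^{1,1}$. Cover $O\cap Q$ by countably many such balls. Along a subsequence, $W(y,v_n)\to0$ a.e., and on each ball $\psi\circ v_n$ converges a.e. to a BV function.

For a.e. $y$, the sequence $v_n(y)$ is then bounded and its cluster points lie in $\{a(y),b(y)\}$. Where the two wells differ, $\psi$ separates them. So $v_n$ converges a.e. to some $v_E$. It also converges in $L^1$, since (H2) bounds it in $L^2$. On each ball $\psi\circ v_E$ is a positive multiple of $1_E$, so $v_E\in\mathcal R$.

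(b) Passing to a subsequence, we may assume that the lower limit is a finite limit and that $e_n(v_n)\,dy$ converges weakly* to a measure $\mu$ on $kQ$. By (a), $v\in\mathcal R$.

Fix $y_0\in J_v\cap kQ$ and $\tau\in(0,1)$. Put $v^\pm=v^\pm(y_0)$ and $L=d(y_0,v^-,v^+)$. Use coordinates $(y',s)$ centred at $y_0$, with $s$ along $\nu$. Apply Lemma 3 on each side, with $p=v^\pm$; off $S$ both sides lie in the same piece. By the definition of $d$, the resulting functions satisfy
$$\psi^\pm(v^\pm)=0,\qquad\psi^-+\psi^+\ge L-2\tau\quad\text{on }\mathbb R^M.$$

Let $r$ be small and $A_r=\{|y'|<(1-\tau)r,\ 0<s<\tau r\}$. For a.e. $(y',s)\in A_r$, integrate Lemma 3(c) from $(y',0)$ to $(y',\pm s)$ and add the two inequalities:
$$\int_{-\tau r}^{\tau r}e_n(v_n)(y',t)\,dt\ge L-2\tau-\psi^-(v_n(y',-s))-\psi^+(v_n(y',s)).$$
Average over $A_r$ and let $n\to\infty$. The cylinder involved is compactly contained in $B_r(y_0)$, so
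$$\frac{\mu(B_r(y_0))}{\omega_{N-1}((1-\tau)r)^{N-1}}\ge L-2\tau-\frac1{|A_r|}\int_{A_r}\big[\psi^-(v(y',-s))+\psi^+(v(y',s))\big].$$
The last term tends to zero with $r$, by the definition of $v^\pm$. Letting $\tau\to0$, we find that the lower density of $\mu$ at $y_0$ is at least $L$. By (F1),
$$\lim F_n(v_n;kQ)\ge\mu(kQ)\ge\int_{J_v\cap kQ}d(y,v^-,v^+)\,d\mathcal H.$$
Finally, $kQ$ contains $(k-1)^N$ disjoint translates of $\tilde Q$, and each contributes $F(v)$ by periodicity. $\square$

## 4. The upper bound at one scale

Call a periodic $v$ *polyhedral* if, after cutting $Q$ by finitely many further hyperplanes, it coincides with $a$ or with $b$ on each piece.

**Lemma 5.** *If $F(v)<\infty$, there are polyhedral $v_k\to v$ in $L^1(Q)$ with $\limsup F(v_k)\le F(v)$.*

*Proof.* Write $v=v_E$. We first reduce to sets of finite perimeter. Put $E_t=E\cap\{g>t\}$, so that $|v_{E_t}-v|\le t$. By coarea,
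$$m(t)=\sum_{P\subset Q}\operatorname{Per}(\{g>t\};P)$$
is integrable. Hence $t\,m(t)\to0$ along some sequence $t\to0$. For these $t$, (F2) gives in each piece
$$|D1_{E_t}|\le1_{\{g\ge t\}}|D1_E|+|D1_{\{g>t\}}|.$$
The last measure is carried by $\{g=t\}$. By (1), $E_t$ therefore has finite perimeter in each piece, and replacing $E$ by $E_t$ increases the first term of (2) by at most $Ct\,m(t)$.

By (F3), each $v_{E_t}$ has one-sided limits a.e. on $S$. So does their uniform limit $v$, and the limits differ by at most $t$. The second term of (2) thus changes by at most $Ct$.

We may therefore assume that $E$ has finite perimeter in each piece. Approximate it in each $P\subset Q$ by polyhedral sets $E_k$, as in (F4). Strict convergence makes $|D1_{E_k}|$ converge narrowly on $P$. Since $\sigma$ is bounded and upper semicontinuous,
$$\limsup\int_P\sigma\,d|D1_{E_k}|\le\int_P\sigma\,d|D1_E|.$$
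These are the interior terms of (2), because $\sigma=0$ on $P\setminus O$. The term on $S$ converges by (F3). $\square$

The proof shows that a function of finite energy has one-sided limits a.e. on $S$. It also shows that such a function is BV, even across $S$, near any point around which $g$ is bounded away from zero. So our conventions on $S$ give the same functional as in [CFG].

**Proposition 6.** *Let $v$ be polyhedral and $\tau>0$. There are periodic Lipschitz maps $v_n\to v$ in $L^1(Q)$ with*
$$\sup_n\big(\|v_n\|_\infty+\eta_n\|\nabla v_n\|_\infty\big)<\infty,\qquad\limsup F_n(v_n;Q)\le F(v)+\tau.$$

*Proof.* Refine the pieces so that $v$ equals $a$ or $b$ on each. We work on the torus, where there are finitely many faces. We will cut $v$ off to zero on $S$ and add a corrector along each face.

*Step 1: profiles.* Fix a face $\Sigma$. For $y\in\Sigma$ and a compactly supported Lipschitz map $\varphi:\mathbb R\to\mathbb R^M$, put
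$$\gamma(t)=\min\{1,|t|\}\,v^\pm(y)+\varphi(t)\quad(\pm t\ge0),\qquad I(y,\varphi)=\sum_\pm\int_{\pm t>0}\big[W_y^\pm(\gamma)+|\gamma'|^2\big]dt.$$
Every Lipschitz curve equal to $v^\pm(y)$ near $\pm\infty$ arises in this way.

Take curves from $v^-(y)$ to a point $z$ and from $z$ to $v^+(y)$. Traverse them with speed $(W_y^\pm+\theta^2)^{1/2}$, passing through $z$ at time zero. This takes finite time, and $I$ is at most their weighted length plus $2\theta$ times their Euclidean length. Letting $\theta\to0$ and then optimizing over the curves and $z$ gives
$$\inf_\varphi I(y,\varphi)\le d(y,v^-,v^+).$$

*Step 2: finitely many profiles suffice.* Each $I(\cdot,\varphi)$ is bounded and continuous on $\Sigma$. By Lindelöf's theorem, countably many $\varphi$ give the same pointwise infimum. Given $\tau'>0$, dominated convergence then yields $\varphi_1,\dots,\varphi_m$ with
$$\int_\Sigma\min_jI(y,\varphi_j)\,d\mathcal H<\int_\Sigma d(y,v^-,v^+)\,d\mathcal H+\tau'.$$
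Partition $\Sigma$ into Borel sets on which a fixed $j$ attains the minimum. Approximate their indicators a.e. by Lipschitz functions $\chi_j:\Sigma\to[0,1]$ of compact support. By bounded convergence, a suitable choice of $\Phi_\Sigma(y,t)=\sum_j\chi_j(y)\varphi_j(t)$ satisfies
$$\int_\Sigma I(y,\Phi_\Sigma(y,\cdot))\,d\mathcal H<\int_\Sigma d(y,v^-,v^+)\,d\mathcal H+\tau'.\tag{3}$$

*Step 3: the sequence.* In tangential and normal coordinates $(y',s)$ for each face, and with $\Phi_\Sigma$ extended by zero, define
$$v_n=\zeta_nv+\sum_\Sigma\Phi_\Sigma(y',s/\eta_n),\qquad\zeta_n=\min\{1,\operatorname{dist}(\cdot,S)/\eta_n\}.$$
These maps are Lipschitz and obey the stated bounds, so $e_n(v_n)\le C/\eta_n$. Choose $\ell\ge1$ such that all $\Phi_\Sigma$ vanish for $|t|\ge\ell$. Outside the $\ell\eta_n$-neighbourhood of $S$ we have $v_n=v$, and the energy there is $O(\eta_n)$. In particular, $v_n\to v$.

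Take compact sets $\Sigma'\subset\Sigma$ containing the supports of the $\chi_j$. For large $n$, the cylinders $\Sigma'\times(-\ell\eta_n,\ell\eta_n)$ are disjoint and $\operatorname{dist}(\cdot,S)=|s|$ on them. At the point $(y',\eta_nt)$,
$$v_n=\gamma(t)+O(\eta_n),\qquad\eta_n\nabla v_n=\gamma'(t)\otimes\nu+O(\eta_n),$$
where $\gamma$ is the curve given by $y'$ and $\Phi_\Sigma(y',\cdot)$. So the energy in each cylinder tends to $\int_{\Sigma'}I(y,\Phi_\Sigma(y,\cdot))\,d\mathcal H$.

The rest of the neighbourhood has volume at most $2\ell\eta_n\sum_\Sigma\mathcal H(\Sigma\setminus\Sigma')+O(\eta_n^2)$. Its energy is at most $C\sum_\Sigma\mathcal H(\Sigma\setminus\Sigma')+o(1)$, with $C$ independent of the $\Sigma'$. Let $\Sigma'\uparrow\Sigma$ and sum (3), with $\tau'$ equal to $\tau$ divided by the number of faces. $\square$

## 5. Proof of Theorem 1

For periodic $v_n$ we have $F_n(v_n;kQ)=k^NF_n(v_n;Q)$. Proposition 4(b) with $k\to\infty$, Lemma 5 and Proposition 6 therefore show that $F$ is the Γ-limit of $F_n$ on the torus. Hence $F$ is lower semicontinuous on $L^1(Q)$, and the integrand defining $G$ is measurable.

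**Lower bound.** A single open cell does not see the energy on $\partial Q$, so we unfold on blocks of cells. Pass to a subsequence realizing the lower limit. Fix an open $\Omega'\Subset\Omega$ and an odd $k\ge3$. For large $n$, define
$$U_n(x,y)=u_n(\delta_nz+\delta_ny),\qquad x\in\Omega'\cap\delta_n(z+Q),\quad y\in kQ.$$
For $j\in\mathbb Z^N\cap kQ$ and $y\in Q$, we have $U_n(x,j+y)=T_nu_n(x+\delta_nj,y)$. By continuity of translations, $U_n$ converges in $L^1(\Omega'\times kQ)$ to the periodic extension of $u$. Along a further subsequence, $U_n(x,\cdot)\to u(x,\cdot)$ in $L^1(kQ)$ for a.e. $x\in\Omega'$.

Each cell belongs to at most $k^N$ blocks. Fatou's lemma and Proposition 4(b) give
$$k^N\lim G_n(u_n)\ge\liminf\int_{\Omega'}F_n(U_n(x,\cdot);kQ)\,dx\ge(k-1)^N\int_{\Omega'}F(u(x,\cdot))\,dx.$$
Let $k\to\infty$ and $\Omega'\uparrow\Omega$.

**Upper bound.** If $G(u)=\infty$, any sequence converging to $u$ works, by (i). Such sequences exist: take $u(x,x/\delta_n)$ when $u\in C_c^\infty(\Omega\times Q)$, and use density in general.

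Let $G(u)<\infty$. By (i) and a diagonal argument, it suffices to construct sequences with arbitrarily small errors in $\limsup\|T_nu_n-u\|_1$ and in the inequality $\limsup G_n(u_n)\le G(u)$.

The map $f(x)=(u(x,\cdot),F(u(x,\cdot)))$ is integrable with values in the separable space $L^1(Q)\times\mathbb R$. It is an $L^1$ limit of simple maps with values in its own range. Indeed, replace $f(x)$ by the nearest of the first $m$ terms of a dense sequence in the range, and use dominated convergence.

So we may assume that $x\mapsto u(x,\cdot)$ takes finitely many values of finite energy. Approximate its level sets in measure by unions of cubes of a fine grid, and apply Lemma 5 to its values. We may then assume that
$$u(x,\cdot)=v^R\quad\text{on }R\cap\Omega,$$
where $R$ runs over the grid cubes meeting $\Omega$ and each $v^R$ is polyhedral.

Take $v_n^R$ from Proposition 6 and set
$$u_n(x)=\min\{1,\operatorname{dist}(x,\partial R)/\varepsilon_n\}\;v_n^R(x/\delta_n),\qquad x\in R.$$
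Then $u_n$ is Lipschitz and $|u_n|+\varepsilon_n|\nabla u_n|\le C$. We have $T_nu_n(x,\cdot)=v_n^R$ for all $x\in R\cap\Omega$ outside a set of vanishing measure. Thus $T_nu_n\to u$.

The cut-off acts on a set of volume $O(\varepsilon_n)$, where the energy density is $O(\delta_n/\varepsilon_n)$. It costs $O(\delta_n)$. Since $|\partial\Omega|=0$, the total volume of the cells meeting $R\cap\Omega$ tends to $|R\cap\Omega|$. Therefore
$$\limsup G_n(u_n)\le\sum_R|R\cap\Omega|\,\big(F(v^R)+\tau\big)=G(u)+\tau|\Omega|.\qquad\square$$

## 6. Proof of Theorem 2

(i) Let $\zeta_n=\min\{1,\operatorname{dist}(\cdot,S)/\eta_n\}$. For $y\in Q$ and $z\in\mathbb Z^N$, put
$$u_n(\delta_nz+\delta_ny)=\begin{cases}\zeta_n(y)a(y),&z_1\text{ even},\\ \zeta_n(y)b(y),&z_1\text{ odd}.\end{cases}$$
This map is Lipschitz because $\zeta_n$ vanishes on $S\supset\partial Q$. In each rescaled cell, the energy density is $O(1/\eta_n)$ on a set of volume $O(\eta_n)$ and is $O(\eta_n)$ elsewhere. So $G_n(u_n)$ is bounded.

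For a ball $\Omega'\Subset\Omega$ and $h_n=(\delta_n,0,\dots,0)$,
$$\|T_nu_n(\cdot+h_n,\cdot)-T_nu_n\|_{L^1(\Omega'\times Q)}\to|\Omega'|\,\|a-b\|_{L^1(Q)}>0.$$
Along an $L^1$-convergent subsequence the left side would tend to zero.

(ii) Necessity is clear. For sufficiency, let $\Pi_m$ denote averaging in $y$ over the dyadic subcubes of side $2^{-m}$. These operators tend to the identity uniformly on compact subsets of $L^1(Q)$. Proposition 4(a), applied along subsequences, therefore gives for each $\Lambda$
$$\lim_{m\to\infty}\limsup_{n\to\infty}\ \sup\{\|v-\Pi_mv\|_1:F_n(v;Q)\le\Lambda\}=0.$$
By Chebyshev's inequality, $F_n(T_nu_n(x,\cdot);Q)\le\Lambda$ outside a set of $x$ of measure at most $C/\Lambda+o(1)$. By (H2), $T_nu_n$ is bounded in $L^2$. The exceptional set thus contributes at most $C\Lambda^{-1/2}+o(1)$ to $\|T_nu_n-\Pi_mT_nu_n\|_1$. Hence
$$\lim_{m\to\infty}\limsup_{n\to\infty}\|T_nu_n-\Pi_mT_nu_n\|_1=0.$$
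By hypothesis, $(\Pi_mT_nu_n)_n$ is precompact for each $m$. So $(T_nu_n)$ is totally bounded. $\square$

The compactness argument in [CFG] extracts a subsequence depending on $x$. Example (i) shows that this dependence cannot be removed.

Compactness can fail even for minimizers. Take $M=2$, $a=-b=(\cos\pi y_1,\sin\pi y_1)$ on $Q$, and $W=\min\{|p-a|^2,|p+a|^2\}$. The maps $u_n(x)=(\cos(\pi x_1/\delta_n),\sin(\pi x_1/\delta_n))$ have $G_n(u_n)=\pi^2\eta_n|\Omega|\to0$. But $G$ never vanishes, since every $v\in\mathcal R$ jumps either inside $Q$ or across $\partial Q$. By Theorem 1(i), no sequence of minimizers has a strongly two-scale convergent subsequence.

## Appendix. The zeroth order

**Proposition 7** ([CFG]). *Assume also that $W\le c(1+|p|^2)$. In the weak topology of $L^2(\Omega)$, the functionals $\eta_nG_n$ are equicoercive and Γ-converge to $\int_\Omega W^{\rm hom}(u)\,dx$, where*
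$$W^{\rm hom}(p)=\inf\Big\{\int_QW^{**}(y,w)\,dy:\ w\in L^2(Q),\ \int_Qw=p\Big\}.$$

*Proof.* Equicoercivity follows from (H2). Let $f(p)$ be the same infimum with $W$ in place of its convex envelope $W^{**}$. Then $0\le f\le c(1+|p|^2)$.

If two competitors are alternated on fine stripes, their means and energies converge to the corresponding convex combinations. A vanishing constant corrects the mean at vanishing cost. So $f$ is convex. Maximizing pointwise shows that $f$ and $W^{\rm hom}$ have the same conjugate, $\int_QW^*(y,\xi)\,dy$. Both are finite and convex, so they are equal.

If $u_n\rightharpoonup u$, the cell averages $\bar u_n=\int_QT_nu_n\,dy$ also converge weakly to $u$. Moreover $\eta_nG_n(u_n)\ge\int_\Omega f(\bar u_n)$. Convexity gives the lower bound.

Suppose $u$ equals a constant $p_R$ on each half-open cube $R$ of a grid. By density, choose a nearly optimal $w_R\in C_c^\infty(Q)$ with mean $p_R$. Put $u_n(\delta_nz+\delta_ny)=w_R(y)$ when $\delta_nz\in R$. Then $u_n\rightharpoonup u$, the gradient term is $O(\eta_n^2)$, and the potential term tends to $\sum_R|R\cap\Omega|\int_QW(y,w_R)$.

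Such $u$ are dense in $L^2$, and $\int_\Omega f(u)$ is strongly continuous. A diagonal argument finishes the proof. It applies because (H2) confines the sequences to a ball of $L^2$, where the weak topology is metrizable. $\square$

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[Ba] S. Baldo, Minimal interface criterion for phase transitions in mixtures of Cahn–Hilliard fluids, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990), 67–90.

[Bo] G. Bouchitté, Singular perturbations of variational problems arising from a two-phase transition model, *Appl. Math. Optim.* 21 (1990), 289–314.

[BZ] A. Braides, C. I. Zeppieri, Multiscale analysis of a prototypical model for the interaction between microstructure and surface energy, *Interfaces Free Bound.* 11 (2009), 61–118.

[CD] R. Cristoferi, L. D'Elia, Quasi-crystalline phase separation in one dimension, arXiv:2610.39643 (2026).

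[CDG] D. Cioranescu, A. Damlamian, G. Griso, The periodic unfolding method in homogenization, *SIAM J. Math. Anal.* 40 (2008), 1585–1620.

[CDP] R. Cristoferi, J. Deutsch, L. Pignatelli, Low regularity potentials in heterogeneous Cahn–Hilliard functionals, arXiv:2603.25369 (2026).

[CFG] R. Cristoferi, I. Fonseca, L. Ganedi, Homogenization and phase separation with space dependent wells – the subcritical case, arXiv:2205.12893 (2022).

[CG] R. Cristoferi, G. Gravina, Sharp interface limit of a multi-phase transitions model under nonisothermal conditions, *Calc. Var. Partial Differential Equations* 60 (2021), article 142.

[FM] I. Fonseca, S. Müller, Relaxation of quasiconvex functionals in $BV(\Omega,\mathbb R^p)$ for integrands $f(x,u,\nabla u)$, *Arch. Rational Mech. Anal.* 123 (1993), 1–49.

[FT] I. Fonseca, L. Tartar, The gradient theory of phase transitions for systems with two potential wells, *Proc. Roy. Soc. Edinburgh Sect. A* 111 (1989), 89–102.

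[Mo] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, *Arch. Rational Mech. Anal.* 98 (1987), 123–142.
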